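\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\out}{Out}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[Minimum generating sets without crowns]{Minimum Generating Sets without Crowns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lucchini and Thakkar showed that, starting from a chief series of a finite group $G$, one can find a generating set of least size by testing at most $|G|^{13/5}$ subsets. We give a short proof of their theorem, and lower the exponent to $5/2$. The proof uses neither crowns nor bounds on the probability of generation. Its only non-elementary ingredient is that an almost simple group is $2$-generated whenever its quotient by the socle is.
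\end{abstract}

\maketitle

\section{Introduction}

For a finite group $G$, write $d(G)$ for the least number of elements that generate $G$. A generating set with $d(G)$ elements is a \emph{minimum generating set}. We measure the cost of finding one by the number of \emph{generating tests}, where a test decides, for one subset $Y$ of $G$, whether $\langle Y\rangle=G$.

Lucchini and Thakkar \cite{LT} proved that $|G|^{13/5}$ tests suffice once a chief series is known. This gave the first polynomial time algorithm for groups described by their multiplication tables; for earlier work see \cite{AT,DT}. Their method underlies the later randomized \cite{HT}, parallel \cite{CGLW} and quantum \cite{DKST} algorithms for the problem.

As in \cite{LT}, we descend a chief series, lifting generators through one factor at a time. Let $N$ be a normal subgroup of $G$. A \emph{lift} of $(g_1,\dots,g_k)\in G^k$ is a tuple $(u_1g_1,\dots,u_kg_k)$ with all $u_i\in N$. A classical lemma of Gasch\"utz \cite{Ga} shows that it is enough to search among lifts.

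\begin{lemma}\label{gaschutz}
If $G=\langle g_1,\dots,g_k\rangle N$ and $d(G)\leq k$, then some lift of $(g_1,\dots,g_k)$ generates $G$.
\end{lemma}

There are $|N|^k$ lifts, and this is not polynomial in $|G|$. The difficulty is to show that a much shorter list will do when $N$ is a non-abelian minimal normal subgroup. The idea of \cite{LT}, which we keep, is to change only the first few entries. We give a direct proof that this works, and obtain their theorem in a slightly stronger form.

\begin{thm}\label{main}
Given a chief series of a finite group $G$, a minimum generating set of $G$ can be found with at most $|G|^{5/2}$ generating tests. In particular, $|G|^{13/5}$ tests suffice.
\end{thm}

The proof in \cite{LT} reduces to crown-based powers by the theory of crowns. It then uses the theorem on the generation of groups with a unique minimal normal subgroup \cite{LM97}, a relative version of that theorem \cite{LMo}, the lower bound $53/90$ for a conditional probability of generation \cite{DL}, a bound on $d(G)$ in terms of $d(G/N)$ \cite{Lu}, and a bound on $|\out(S)|$ for simple groups $S$. Of all this we retain only the almost simple case of \cite{LM97}, an earlier theorem of Dalla Volta and Lucchini \cite{DVL} that depends on the classification of the finite simple groups.

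\begin{thm}[\cite{DVL}]\label{almost}
Let $S$ be a finite non-abelian simple group and let $S\leq X\leq \aut(S)$. If $d(X/S)\leq 2$, then $d(X)=2$.
\end{thm}

Everything else is proved below. We first adjust two generators so that the subgroup $K$ they generate induces all inner automorphisms on each simple factor of $N$. Very few proper subgroups contain $K$ and supplement $N$, and two elementary counts show that the next few generators can avoid them all.

Several of the devices are known. Controlling a power of a generator by changing it in a single simple factor goes back to \cite{Lu,LM97}. Sorting the supplements of $N$ by their intersection with $N$ is standard \cite{AS}, and is also the approach of \cite{DL}. The first step in the proof of Lemma \ref{diagonal} is Scott's lemma on subdirect products \cite{Sc}, and Lemma \ref{complements} is related to the description of complements by Gross and Kov\'acs \cite{GK}. The simplification comes from counting only the supplements that contain $K$. These counts need no further facts about simple groups.

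\section{Supplements and lifts}

All groups are finite, and $x^g=g^{-1}xg$. A subgroup $H$ is a \emph{supplement} of $N$ if $HN=G$, and a \emph{complement} if moreover $H\cap N=1$. If $g_1,\dots,g_k$ generate $G$ modulo $N$, then every lift generates a supplement. A complement contains exactly one element of each coset of $N$, so it contains exactly one lift. For completeness we recall the usual proof of Gasch\"utz's lemma.

\begin{proof}[Proof of Lemma \ref{gaschutz}]
For a supplement $H$, let $f(H)$ be the number of lifts of $(g_1,\dots,g_k)$ that generate $H$. Counting the lifts that lie in $H^k$ gives $\sum_L f(L)=|H\cap N|^k$, where $L$ runs over the supplements contained in $H$. By induction on $|H|$, the number $f(H)$ is the same for all $k$-tuples that generate $G$ modulo $N$. One of these tuples generates $G$, so $f(G)>0$.
\end{proof}

\section{Abelian minimal normal subgroups}

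The abelian case is due to Lucchini and Menegazzo \cite[Theorem 4]{LM94}, and takes only a few lines.

\begin{prop}\label{abelian}
Let $N$ be an abelian minimal normal subgroup of $G$, and let $G=\langle g_1,\dots,g_d\rangle N$. Suppose that no lift differing from $(g_1,\dots,g_d)$ in at most one entry generates $G$. Then $d(G)>d$, and $G=\langle g_1,\dots,g_d,u\rangle$ whenever $1\neq u\in N$.
\end{prop}

\begin{proof}
A supplement meets $N$ in a normal subgroup of $G$, so every proper supplement is a complement. Hence $H=\langle g_1,\dots,g_d\rangle$ is a complement and a maximal subgroup, which gives the last assertion.

The complements are the sets $\{\delta(h)h : h\in H\}$, where $\delta\colon H\to N$ satisfies $\delta(hh')=\delta(h)\,h\delta(h')h^{-1}$. These maps form a group under pointwise multiplication. The lift $(u_1g_1,\dots,u_dg_d)$ fails to generate $G$ exactly when $(u_1,\dots,u_d)=(\delta(g_1),\dots,\delta(g_d))$ for some $\delta$. So the failing tuples $(u_1,\dots,u_d)$ form a subgroup of $N^d$. By hypothesis this subgroup contains all $d$ direct factors. Thus every lift fails, and $d(G)>d$ by Lemma \ref{gaschutz}.
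\end{proof}

\begin{cor}\label{costab}
If $N$ is an abelian minimal normal subgroup of $G$, then at most $|G|$ tests turn a minimum generating set of $G/N$ into one of $G$.
\end{cor}

\begin{proof}
Put $d=d(G/N)$, so that $d\leq d(G)$ and $d\leq |G/N|$. Test the $1+d(|N|-1)\leq |G|$ lifts in Proposition \ref{abelian}. If all fail, adjoin a nontrivial element of $N$.
\end{proof}

\section{Non-abelian minimal normal subgroups}

In this section $N=S_1\times\dots\times S_n$ is a minimal normal subgroup of $G$, with each $S_i$ isomorphic to a non-abelian simple group $S$. Conjugation of the factors gives a transitive action of $G/N$ on $\{1,\dots,n\}$. We write $K_i$ for the stabilizer of $i$ in a subgroup $K$, and $\pi_i$ for the projection of $N$ onto $S_i$.

Call $K\leq G$ \emph{full} if, for every $i$, each inner automorphism of $S_i$ is induced by an element of $K_i$. In that case a $K_i$-invariant subgroup of $S_i$ is either $1$ or $S_i$.

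\begin{lemma}\label{full}
For all $g,h\in G$ there are $u,v\in N$ such that $\langle ug,vh\rangle$ is full.
\end{lemma}

\begin{proof}
Choose a representative $i$ of each orbit of $\langle g,h\rangle$. Let $p$ and $q$ be the lengths of the cycles of $g$ and $h$ through $i$, and let $\alpha$ and $\beta$ be the automorphisms of $S_i$ induced by $g^p$ and $h^q$. By Theorem \ref{almost} and Lemma \ref{gaschutz}, there are $a_i,b_i\in S_i$ with $S_i\leq\langle a_i\alpha,b_i\beta\rangle$ in $\aut(S_i)$. Put $u=\prod a_i$ and $v=\prod b_i$, the products being over the representatives. Then
$$(ug)^p=u\,u^{g^{-1}}\cdots u^{g^{-(p-1)}}g^p.$$
For $0<e<p$ the point $i^{g^e}$ is not a representative, so $u^{g^{-e}}$ has trivial $i$-th component. Hence $(ug)^p$ induces $a_i\alpha$ on $S_i$, and likewise $(vh)^q$ induces $b_i\beta$. The required property therefore holds at each representative. It passes to the other points by conjugation in $\langle ug,vh\rangle$, which has the same orbits as $\langle g,h\rangle$.
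\end{proof}

The next two lemmas deal with the proper supplements containing a full subgroup: first those that meet $N$ nontrivially, then the complements. For $B\subseteq\{1,\dots,n\}$, a \emph{diagonal on $B$} is a subgroup of $\prod_{i\in B}S_i$ that $\pi_i$ maps isomorphically onto $S_i$ for every $i\in B$. Since $S$ has trivial centre, a diagonal is its own normalizer in $\prod_{i\in B}S_i$.

\begin{lemma}\label{diagonal}
Let $K$ be full and let $g\in G$. At most $(n-1)|N|^{1/2}$ elements of $Ng$ lie in some supplement $H\geq K$ with $1<H\cap N<N$.
\end{lemma}

\begin{proof}
Let $H$ be such a supplement, and put $E=H\cap N$. Each $\pi_i(E)$ is $K_i$-invariant and $H$ is transitive, so $\pi_i(E)=S_i$ for all $i$. Let $R_i=E\cap\ker\pi_i$. If $R_j\neq R_1$, then $\pi_1(R_j)$ is a nontrivial normal subgroup of $S_1$, so it equals $S_1$. If this held for all $j\neq 1$, the iterated commutator $[E,R_2,\dots,R_n]$ would equal $S_1$, and transitivity would give $N\leq H$. So $R_j=R_1$ for some $j\neq 1$.

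Let $\mathcal P_j$ be the finest $G$-invariant partition of $\{1,\dots,n\}$ that has $1$ and $j$ in the same part. The equivalence relation $R_i=R_l$ is invariant under $HN=G$, so $R_i$ is constant on each part $B$ of $\mathcal P_j$. Thus the projection $D_B$ of $E$ to $\prod_{i\in B}S_i$ is a diagonal on $B$, and $H$ normalizes $D=\prod_B D_B$.

There are $n-1$ choices for $j$. Fix one, and say that $\mathcal P_j$ has $r$ parts of size $b\geq 2$. Each possible $D$ is its own normalizer in $N$, so it is normalized by at most $|D|=|S|^r$ elements of $Ng$. It now suffices to show that there are at most $|S|^{b/2-1}$ possibilities for each $D_B$, since $|S|^r|S|^{r(b/2-1)}=|N|^{1/2}$.

Fix $i\in B$, and note that $K_i$ normalizes $D_B$. As $K$ is full and $S$ is not a $2$-group, we can fix an element $x\in K_i$ of odd order that acts on $S_i$ as conjugation by some $1\neq a\in S_i$. Given $D_B$, let $y$ be its element with $\pi_i(y)=a$. The isomorphism $\pi_i\colon D_B\to S_i$ commutes with the action of $K_i$. Therefore $D_B$ is generated by the $K_i$-conjugates of $y$, and $x$ acts on $D_B$ as conjugation by $y$. So we need only count the possible $y$.

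If $x$ fixes $l\in B$, then $x$ acts on $S_l$ as conjugation by $\pi_l(y)$, and this determines $\pi_l(y)$. Since $y^x=y$, on every other cycle of $x$ in $B$ one component of $y$ determines the rest. These cycles avoid $i$ and have length at least $3$, so their number is at most $\lfloor (b-1)/3\rfloor\leq b/2-1$. Hence there are at most $|S|^{b/2-1}$ possibilities for $y$.
\end{proof}

\begin{lemma}\label{complements}
A full subgroup $K$ lies in at most $\log_2|G/N|$ complements.
\end{lemma}

\begin{proof}
Fix a chief series of $G_1/N$, where $G_1=N_G(S_1)$, and regard its terms as subgroups of $G_1$. To a complement $H\geq K$ attach the normal subgroup $C=C_H(S_1)N$ of $G_1$. Since $K$ is full, $G_1/C\cong H_1/C_H(S_1)$ is almost simple. Let $X/Y$ be the lowest factor of the series with $X\not\leq C$. Then $X/Y$ is $G_1$-isomorphic to $XC/C$, which must be the socle of $G_1/C$. So $C=C_{G_1}(X/Y)$, and there are at most $\log_2|G/N|$ possibilities for $C$.

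It remains to show that $C$ determines $H$. Let $H'\geq K$ be a complement with the same $C$. Conjugating, we get $C_H(S_i)N=C_{H'}(S_i)N$ for all $i$. Thus an element of $H$ centralizes $S_i$ if and only if the element of $H'$ congruent to it modulo $N$ does.

Let $h\in H$ and $h'\in H'$ be congruent modulo $N$, and let $a\in S_i$. Choose $x\in K$ acting on $S_i$ as conjugation by $a$, and $z\in K$ acting on $S_i^h$ as conjugation by $a^h$. Then $x^hz^{-1}\in H$ centralizes $S_i^h$, and hence so does $x^{h'}z^{-1}\in H'$. But $x^{h'}$ acts on $S_i^h$ as conjugation by $a^{h'}$, so $a^{h'}=a^h$. As $i$ and $a$ are arbitrary, $h'h^{-1}\in Z(N)=1$. Therefore $H=H'$.
\end{proof}

Let $t\geq 2$ be the integer with $|N|^{t-1}\leq |G|<|N|^t$. Fix any subset $A$ of $N$ with $\lceil n|N|^{1/2}\rceil$ elements; there is one because $|N|\geq 60^n\geq n^2$.

\begin{prop}\label{key}
If $G=\langle g_1,\dots,g_k\rangle N$ and $k>t$, then there are $u_1,\dots,u_t\in N$ and $a\in A$ such that
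$$G=\langle u_1g_1,\dots,u_tg_t,\ ag_{t+1},\ g_{t+2},\dots,g_k\rangle.$$
\end{prop}

\begin{proof}
By Lemma \ref{full}, fix $u_1,u_2$ such that $K=\langle u_1g_1,u_2g_2\rangle$ is full. Each choice of $u_3,\dots,u_t$ and $a$ gives a lift, which generates a supplement $H\geq K$. By Lemma \ref{diagonal}, at least $|N|^{1/2}$ values of $a$ force $H\cap N\in\{1,N\}$, whatever $u_3,\dots,u_t$ are. So at least $|N|^{t-2}|N|^{1/2}$ of these lifts generate either $G$ or a complement. By Lemma \ref{complements}, the number that generate a complement is at most
$$\log_2|G/N|<(t-1)\log_2|N|\leq |N|^{t-2}|N|^{1/2},$$
where the last step uses $|N|\geq 60$. Hence one of them generates $G$.
\end{proof}

\begin{cor}\label{costnonab}
If $N$ is a non-abelian minimal normal subgroup of $G$, then at most $\frac{9}{10}|G|^{5/2}$ tests turn a minimum generating set of $G/N$ into one of $G$.
\end{cor}

\begin{proof}
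Let $g_1,\dots,g_d$ generate $G$ modulo $N$, where $d=d(G/N)$, and put $g_i=1$ for $i>d$. For each $k$ with $d\leq k\leq t$, in increasing order, test all lifts of $(g_1,\dots,g_k)$. This takes at most $2|N|^t$ tests. By Lemma \ref{gaschutz}, the first success, if there is one, is a minimum generating set. If there is none, then $d(G)\geq k$ for $k=\max\{d,t+1\}$. In that case we test the $|N|^t|A|$ lifts in Proposition \ref{key}. One of them generates $G$, and it has minimum size.

If $G=N$, then $t=d(G)=2$ by Theorem \ref{almost}, so we stop after at most $2|G|^2\leq\frac9{10}|G|^{5/2}$ tests. Otherwise $|N|\leq |G|/2$ and $|G|\geq 120$. Moreover $|N|^t\leq |G||N|$, and $n|N|\leq |G|$ because $G/N$ is transitive on $n$ points. So the number of tests is at most
\begin{align*}
|G||N|\bigl(n|N|^{1/2}+3\bigr)&\leq |G|^2\bigl(|N|^{1/2}+\tfrac32\bigr)\\
&\leq\Bigl(\frac1{\sqrt2}+\frac3{2\sqrt{120}}\Bigr)|G|^{5/2}<\frac9{10}|G|^{5/2}.\qedhere
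\end{align*}
\end{proof}

\section{Finding a minimum generating set}

\begin{proof}[Proof of Theorem \ref{main}]
We use induction on $|G|$. The trivial group needs no test. Otherwise let $N$ be the smallest nontrivial term of the given chief series. By induction, at most $|G/N|^{5/2}$ tests produce a minimum generating set of $G/N$. Each of them is a single test for $G$, since the image of $Y$ generates $G/N$ if and only if $Y\cup N$ generates $G$. By Corollaries \ref{costab} and \ref{costnonab}, the total number of tests is at most
$$|G/N|^{5/2}+|G|\leq\bigl(2^{-5/2}+2^{-3/2}\bigr)|G|^{5/2}<|G|^{5/2}$$
if $N$ is abelian, and at most
$$|G/N|^{5/2}+\tfrac9{10}|G|^{5/2}\leq\bigl(60^{-5/2}+\tfrac9{10}\bigr)|G|^{5/2}<|G|^{5/2}$$
if it is not.
\end{proof}

The procedure never has to recognize a full subgroup, a diagonal or a complement. To list its candidates it needs only the chief series and the number $n$ of simple factors of each non-abelian chief factor. Both can be computed from the multiplication table in polynomial time, because a normal closure of least order, among those of nontrivial elements, is a minimal normal subgroup. Each generating test also takes polynomial time. We thus recover the conclusion of \cite{LT} that a minimum generating set can be found in time polynomial in $|G|$.

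\end{document}
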